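\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Wn{W^{1,n}_{0}(B)}
\def\Wnr{W^{1,n}_{0,{\rm rad}}(B)}
\def\MT{\mathsf{MT}_n}

\title[Supercritical Moser--Trudinger inequalities]
{A short proof of the supercritical Moser--Trudinger inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10}
\keywords{supercritical Moser--Trudinger inequality; radial function;
variable exponent}

\begin{document}

\begin{abstract}
Let $B$ be the unit ball of $\R^n$, $n\geq2$, and let $\alpha>0$.
Ng\^o and Nguyen proved that the integrals
\[
\int_B \exp\big((\alpha_n+|x|^\alpha)|u|^{\frac n{n-1}}\big)dx
\quad\text{and}\quad
\int_B \exp\big(\alpha_n|u|^{\frac n{n-1}+|x|^\alpha}\big)dx
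\]
are bounded on the radial functions in the unit ball of $\Wn$. We give a
short proof, with explicit bounds, from the inequalities of H\"older and
Bernoulli and the intermediate value theorem. The classical
Moser--Trudinger inequality is not assumed. We also replace $|x|^\alpha$
by a general function $f(|x|)$ and find the optimal rate at which $f$
has to vanish at the origin.
\end{abstract}

\maketitle

\section{Introduction}

A radial Sobolev function on a ball can be large only near the center, so
a critical inequality may survive a perturbation which vanishes there.
For the Sobolev embedding this was shown by do \'O, Ruf, and Ubilla
\cite{dORU}. The present note concerns the limiting case, which was treated
by Ng\^o and Nguyen \cite{NN}.

Throughout, $n\geq2$, $B$ is the unit ball of $\R^n$, $\omega_{n-1}$ is the
area of $\partial B$, and
\[
q=\frac n{n-1},\qquad \alpha_n=n\,\omega_{n-1}^{1/(n-1)}.
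\]
We write $\Wnr$ for the closure in $\Wn$ of the smooth, compactly
supported, radial functions, and we put
\[
\mathcal S=\Big\{u\in\Wnr:\int_B|\nabla u|^n dx\leq1\Big\}.
\]
The exponential integrability of functions in $\Wn$ goes back to Yudovich,
Pohozaev, and Trudinger \cite{T}. Its sharp form is due to Moser \cite{M},
and the substance of his theorem is the radial case
\begin{equation}\label{eq:MT}
\sup_{u\in\mathcal S}\int_B\exp\big(\alpha_n|u|^q\big)dx<+\infty .
\end{equation}
For $\alpha>0$, the two supercritical counterparts of this supremum are
\begin{align*}
\MT^1(\alpha)&=\sup_{u\in\mathcal S}
 \int_B\exp\big((\alpha_n+|x|^\alpha)|u|^q\big)dx,\\
\MT^2(\alpha)&=\sup_{u\in\mathcal S}
 \int_B\exp\big(\alpha_n|u|^{q+|x|^\alpha}\big)dx.
\end{align*}
The main theorem of Ng\^o and Nguyen \cite[Theorem 1.1]{NN} says that both
are finite. We prove it in the following explicit form.

\begin{theorem}\label{SuperMT}
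Let $n\geq2$ and $\alpha>0$. Then, for $i=1,2$,
\[
\MT^i(\alpha)\leq 30(n-1)\,|B|\,
\exp\Big(\frac1{\alpha_n}\Big(\frac n\alpha\Big)^i\Big)<+\infty .
\]
\end{theorem}

Let us compare our proof with the earlier ones. In \cite{NN} the ball is
split into two regions. For $\MT^1$, the exponent is shown to exceed the
critical one by a bounded amount on the inner region. For $\MT^2$, the
critical integrand is subtracted, and the remainder is expanded near the
origin and then integrated. The closest later work is that of de Oliveira,
do \'O, and Ubilla \cite[Section 3]{dOdOU} on the $k$-Hessian analogue of
$\MT^2$. Using three regions and a Taylor expansion, they show that the
excess in the exponent is bounded in that case too. The idea of bounding
the excess is taken from these two papers. Here it is carried out on the
whole ball by one application of Bernoulli's inequality, with no splitting
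and no expansion. A reader who grants \eqref{eq:MT} needs only the
standard facts of Subsection \ref{ss:prelim} and the few lines of
Subsection \ref{ss:proof}.

Both papers quote the critical inequality, and that is where the real
difficulty lies. Our main contribution is a short direct proof of this
step, Lemma \ref{Key}. After Moser's change of variables, it concerns a
function $w$ on the half-line for which $z(t)=w(t)^n/t^{n-1}$ is at most
$1$. Moser \cite{M} looks at a maximum point $T$ of $z$. When $z(T)$ is
close to $1$, he estimates the deviation of $w$ from a broken line with
its corner at $T$. Adams \cite{A}, who credits Garsia, and Marshall
\cite{Ma} instead compare two points of a sublevel set of $t-w(t)^q$ and
integrate the resulting bound on its measure. The recent proof of Li and
Sun \cite{LS} combines a two-point comparison, based on the stability of
H\"older's inequality, with entropy and transport. For other approaches,
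see \cite{H,MM}.

We borrow the point $T$ from Moser and the use of two points from Adams
and Marshall. The step which we have not seen elsewhere is to pair each
$t$ with a point on the other side of $T$ where $z$ takes \emph{exactly
the same value}. This value then factors out of H\"older's inequality,
and a pointwise bound for $w$ follows at once. No stability estimate,
smallness assumption, or distribution function is needed.

For completeness we also recover \cite[Lemma 1.2]{NN}.

\begin{lemma}\label{Sharpness}
If $\alpha_n$ is replaced by some $\gamma>\alpha_n$ in the definition of
$\MT^1(\alpha)$ or $\MT^2(\alpha)$, then the supremum is infinite.
\end{lemma}

Finally, Theorem \ref{General} below treats a general perturbation
$f(|x|)$ in place of $|x|^\alpha$. It contains \cite[Theorem 2.1]{NN}, and
its conditions at the origin are necessary when $f$ is monotone there.
The existence of maximizers and the boundary value problem studied in
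\cite{NN} are separate results, which we do not revisit.

\tableofcontents

\section{The two inequalities: Proof of Theorem \ref{SuperMT}}

\subsection{Preliminaries}\label{ss:prelim}

Every $u\in\mathcal S$ is an almost everywhere limit of smooth, compactly
supported members of $\mathcal S$. By Fatou's lemma, it is enough to prove
our upper bounds for such functions. Following \cite{M}, we set
\[
|x|=e^{-t/n},\qquad w(t)=\alpha_n^{1/q}|u(x)|.
\]
Then $w:[0,\infty)\to[0,\infty)$ is bounded and Lipschitz, and it vanishes
near $t=0$. In polar coordinates, the measure $dx$ becomes $|B|e^{-t}dt$,
and
\[
\alpha_n|u|^q=w^q,\qquad
\int_0^\infty|w'|^n dt=\int_B|\nabla u|^n dx\leq1 .
\]
We use H\"older's inequality in the form
\begin{equation}\label{eq:Holder}
\frac{|w(b)-w(a)|^n}{(b-a)^{n-1}}\leq\int_a^b|w'|^n dt,
\qquad 0\leq a<b .
\end{equation}
In particular, taking $a=0$ gives
\begin{equation}\label{eq:radial}
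w(t)^q\leq t .
\end{equation}
We also use Bernoulli's inequality
\begin{equation}\label{eq:Bernoulli}
y^\theta\leq1+\theta(y-1),\qquad y\geq0,\quad 0<\theta\leq1 .
\end{equation}

\subsection{The critical estimate}

The next lemma shows that \eqref{eq:radial} can be close to an equality
only near $0$ and near one other point.

\begin{lemma}\label{Key}
Let $w$ be as above and let $\kappa=10(n-1)$. There is $T>0$ such that
\begin{equation}\label{eq:key}
w(t)^q\leq t-\frac1\kappa\min\{t,|t-T|\}\qquad\text{for all } t>0.
\end{equation}
Consequently,
\begin{equation}\label{eq:critical}
\int_0^\infty e^{w^q-t}dt
\leq\int_0^\infty e^{-t/\kappa}dt+\int_{\R}e^{-|t-T|/\kappa}dt=30(n-1).
\end{equation}
\end{lemma}

\begin{proof}
The function $z(t)=w(t)^n/t^{n-1}$ is continuous on $(0,\infty)$ and tends
to $0$ at both ends, so it attains its maximum at some $T>0$. Fix $t>0$
and put $\delta=|t-T|/\max\{t,T\}$. By \eqref{eq:radial}, we may assume
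that $t\neq T$, and we may also assume that $z(t)>0$, since
\eqref{eq:key} is trivial otherwise.

By the intermediate value theorem, $z$ takes the value $z(t)$ again,
either at $T$ or on the other side of $T$. Thus there are $0<a<b$ with
\[
z(a)=z(b)=z(t)\qquad\text{and}\qquad t,T\in[a,b].
\]
In particular, $(b-a)/b\geq\delta$. Since $w(s)=z(s)^{1/n}s^{1/q}$, adding
the inequalities \eqref{eq:Holder} for $[0,a]$ and $[a,b]$ gives
\[
1\geq z(t)\Big(1+\frac{(b^{1/q}-a^{1/q})^n}{(b-a)^{n-1}}\Big)
\geq z(t)\Big(1+q^{-n}\,\frac{b-a}b\Big)
\geq z(t)\Big(1+\frac\delta4\Big).
\]
Here we used $b^{1/q}-a^{1/q}\geq q^{-1}b^{-1/n}(b-a)$, which holds by
concavity, and $q^{-n}=(1-1/n)^n\geq1/4$. As $\delta\leq1$, it follows that
$z(t)\leq1-\delta/5$. Hence, by \eqref{eq:Bernoulli},
\[
w(t)^q=t\,z(t)^{\frac1{n-1}}\leq t-\frac{t\delta}{5(n-1)} .
\]
Finally, $t\delta$ equals $t-T$ if $t>T$, and equals $t(T-t)/T$ if $t<T$.
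In both cases $t\delta\geq\frac12\min\{t,|t-T|\}$, which proves
\eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem \ref{SuperMT}}\label{ss:proof}

Write $\varepsilon=|x|^\alpha=e^{-\alpha t/n}\in(0,1)$. By
\eqref{eq:Bernoulli} with $y=|u|^q$ and $\theta=\varepsilon/q$, we have
$|u|^\varepsilon\leq1+\varepsilon|u|^q$. Since $\alpha_n|u|^q=w^q\leq t$,
we obtain
\[
(\alpha_n+\varepsilon)|u|^q\leq w^q+\frac{\varepsilon t}{\alpha_n}
\qquad\text{and}\qquad
\alpha_n|u|^{q+\varepsilon}\leq w^q+\frac{\varepsilon t^2}{\alpha_n}.
\]
Moreover, $\varepsilon t^i\leq(n/\alpha)^i$ for $i=1,2$, because
$s^i\leq e^s$ for $s\geq0$. The integral in the definition of
$\MT^i(\alpha)$ is therefore at most
\[
|B|\exp\Big(\frac1{\alpha_n}\Big(\frac n\alpha\Big)^i\Big)
\int_0^\infty e^{w^q-t}dt,
\]
and \eqref{eq:critical} completes the proof. \qed

\section{General perturbations: Proof of Theorem \ref{General} and
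Lemma \ref{Sharpness}}

Nothing in this section is needed for Theorem \ref{SuperMT}. We show that
the same method gives the optimal order of the perturbation.

\begin{theorem}\label{General}
Let $f:[0,1)\to[0,\infty)$ be continuous.
\begin{enumerate}
\item[(a)] If $f(r)=O(1/|\log r|)$ as $r\to0$ and
$\int_{1/2}^1r^{-nf(r)/\alpha_n}dr<+\infty$, then
\begin{equation}\label{eq:G1}
\sup_{u\in\mathcal S}
\int_B\exp\big((\alpha_n+f(|x|))|u|^q\big)dx<+\infty .
\end{equation}
\item[(b)] If $f(r)=O\big(1/(|\log r|\log|\log r|)\big)$ as $r\to0$, then
\begin{equation}\label{eq:G2}
\sup_{u\in\mathcal S}
\int_B\exp\big(\alpha_n|u|^{q+f(|x|)}\big)dx<+\infty .
\end{equation}
\end{enumerate}
Conversely, if $f$ is nondecreasing near $0$, then \eqref{eq:G1} and
\eqref{eq:G2} imply the conditions at $r=0$ in {\rm(a)} and {\rm(b)},
respectively.
\end{theorem}

In \cite[Theorem 2.1]{NN}, the hypothesis near $r=1$ is equivalent to
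$r^{-nf(r)/\alpha_n}\leq(1-r)^{-\gamma}$ for some $\gamma\in(0,1)$, which
implies the integrability required in (a). For \eqref{eq:G2}, that theorem
assumes $f(r)=O(|\log r|^{-\sigma})$ with $\sigma>2$. In the $k$-Hessian
setting, \cite[Theorem 1.1]{dOdOU} allows every $\sigma>1$ and already
dispenses with any hypothesis near $r=1$.

\begin{proof}[Proof of Theorem \ref{General}]
We keep the notation of Subsection \ref{ss:prelim} and put
$\phi(t)=f(e^{-t/n})$. The conditions at the origin in (a) and (b) say that
$\phi(t)=O(1/t)$ and $\phi(t)=O(1/(t\log t))$, respectively, as
$t\to\infty$.

For (a), inequality \eqref{eq:radial} bounds the integral in \eqref{eq:G1}
by
\[
|B|\int_0^\infty e^{w^q-t}\,e^{t\phi(t)/\alpha_n}dt .
\]
On $[n\log2,\infty)$ the second factor is bounded, so \eqref{eq:critical}
applies. On $(0,n\log2)$ the first factor is at most $1$. There the second
factor, which equals $r^{-nf(r)/\alpha_n}$ with $r=e^{-t/n}\in(1/2,1)$, is
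integrable by hypothesis.

For (b), we have $|u|\leq\max\{1,|u|^q\}\leq\max\{1,t/\alpha_n\}$, and so
\[
\alpha_n|u|^{q+\phi(t)}\leq w^q+h(t),\qquad\text{where}\quad
h(t)=t\big(\max\{1,t/\alpha_n\}^{\phi(t)}-1\big).
\]
The function $h$ is continuous, independent of $u$, and zero on
$(0,\alpha_n]$. Also $h(t)=t(e^{O(1/t)}-1)=O(1)$ as $t\to\infty$. Thus $h$
is bounded, and \eqref{eq:G2} follows from \eqref{eq:critical}.

For the converse, we use Moser's functions
\[
u_T(x)=\alpha_n^{-1/q}\,T^{-1/n}\min\{-n\log|x|,\,T\},
\qquad T\geq\alpha_n,
\]
which belong to $\mathcal S$. The shell $A_T=\{T\leq-n\log|x|\leq T+1\}$
has volume at least $|B|e^{-T-1}$, and $u_T^q=T/\alpha_n\geq1$ on it. For
large $T$, monotonicity gives $f(|x|)\geq\phi(T+1)$ on $A_T$. Hence, on
$A_T$,
\begin{align*}
(\alpha_n+f(|x|))\,u_T^q&\geq T+\frac1{\alpha_n}\,\phi(T+1)\,T,\\
\alpha_n u_T^{q+f(|x|)}=T\Big(\frac T{\alpha_n}\Big)^{f(|x|)/q}
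&\geq T+\frac1q\,\phi(T+1)\,T\log\frac T{\alpha_n}.
\end{align*}
Integrating the exponentials over $A_T$, we see that \eqref{eq:G1} forces
$\phi(T+1)\,T$ to stay bounded as $T\to\infty$, and that \eqref{eq:G2}
forces $\phi(T+1)\,T\log T$ to stay bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Sharpness}]
With $\gamma$ in place of $\alpha_n$ and with $u=u_T$, both exponents are
at least $\gamma T/\alpha_n$ on $A_T$. Both integrals are therefore at
least $|B|\exp((\gamma/\alpha_n-1)T-1)$, which tends to infinity with $T$.
\end{proof}

\end{document}
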